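\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand\inv{^{-1}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\G{\Gamma}
\newcommand\D{\Delta}
\newcommand\cG{\mathcal{G}}
\newcommand\bbZ{\mathbb{Z}}

\begin{document}

\title{The Circle Test of Balance in Gain Graphs:\\
Four Forbidden Minors from One Wheel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rybnikov and Zaslavsky determined the finite graphs on which a basis of
balanced circles forces a gain graph to be balanced, provided that $\bbZ_3$ is
an allowed gain group. We give a short, self-contained proof of their theorem.
A parity argument replaces the analysis of bases, one lifting lemma handles all
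the graph operations, and the four forbidden minors all come from a single gain
graph on the wheel with four spokes.
\end{abstract}

\section{Introduction}\label{intro}

In a \emph{gain graph} $(\G,g,G)$ each edge $e$ of a graph $\G$, once given a
direction, carries an element $g(e)$ of a group $G$, and the reversed edge
$e\inv$ carries $g(e)\inv$. The gain of a walk is the product of the gains along
it. A \emph{circle} (the edge set of a simple closed walk) is \emph{balanced}
when a walk once around it has gain $1$, and the gain graph is \emph{balanced}
when all its circles are.

The \emph{Circle Test} declares a gain graph balanced if its binary cycle space
has a basis of balanced circles. The verdict can be wrong. The main theorem of
Rybnikov and Zaslavsky (2006), which is Theorem \ref{T:good} below, describes
the finite graphs on which it is never wrong, when $\bbZ_3$ is among the allowed
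groups. There are two descriptions, one by four forbidden minors and one by a
construction. Theirs is the only earlier proof known to us. (Hartvigsen and
Zemel (1989) have a theorem of the same kind for a related property, that every
circle basis can be ordered so that each member contains an edge missing from
its predecessors.)

We keep the original cycle of implications and simplify each of its three steps.

First, to show that the test is correct on the basic family $K_4(m,m')$,
Rybnikov and Zaslavsky reduce an arbitrary basis, using Tutte's path theorem and
a ``Digon Principle'', and then rule out reduced bases by means of an auxiliary
graph and an induction on $m$ and $m'$. We consider all balanced circles at
once. A single parity observation then suffices (Lemma \ref{L:k4}).

Second, they treat deletion, contraction, and extrusion separately and compute a
counterexample on each forbidden minor. We use one lifting lemma (Lemma
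\ref{L:lift}) and only one of their counterexamples, the wheel. The other three
arise from it by replacing vertices with circles (Proposition \ref{P:four}). At
a trivalent vertex this replacement is the $Y$--$\Delta$ exchange, which is
developed for gain graphs in Funk, Pivotto, and Slilaty (2022), Section 2.4.

Third, the structural step becomes two direct arguments (Lemmas \ref{L:2sep} and
\ref{L:wheel}). From Rybnikov and Zaslavsky we take the idea of finding a
doubled path on each side of a 2-separation, and the closing enumeration of
small graphs, but we need no classification of bridges. Lemma \ref{L:wheel} is a
classical consequence of the wheel theorem of Tutte (1961); we prove it
directly.

Nothing is assumed beyond textbook facts about blocks and cycle spaces. The
proof is complete at the end of Section \ref{circle}. Section \ref{three} is a
supplement, which recovers the companion result that the test can fail on the
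four forbidden minors only when the group has an element of order~3.

\section{Definitions}\label{prelim}

Graphs are finite, with loops and parallel edges permitted. The \emph{binary
cycle space} $Z(\G)$ consists of the edge sets having even degree at all
vertices, added by symmetric difference.

Fix a class $\cG$ of groups. A \emph{witness} for $\G$ consists of gains in some
$G\in\cG$, a set $B$ of balanced circles that spans $Z(\G)$, and an unbalanced
circle $U$. We call $\G$ \emph{bad} if it has a witness and \emph{good}
otherwise. Since a spanning set contains a basis, to say that $\G$ is good is to
say that the Circle Test is valid for $\G$ with respect to $\cG$.

A connected graph with at least one edge is \emph{inseparable} if each pair of
distinct edges is contained in a circle. With three or more vertices, this is
equivalent to being loopless and 2-connected (Whitney (1932)). The \emph{blocks}
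of $\G$ are its maximal inseparable subgraphs. Every circle lies in one block,
and $Z(\G)$ is the direct sum of the cycle spaces of the blocks. Hence a witness
restricts to the block containing $U$, and \emph{a graph whose blocks are good
is good}.

We need two operations besides deletion and contraction. For an
\emph{extrusion}, choose one or more edges joining distinct vertices $v$ and
$w$, move their ends from $v$ to a new vertex $v'$, and add one edge
$vv'$.\footnote{Allowing $v=w$ would not affect Theorem \ref{T:good}, since it
would only turn a single loop into $2K_2$.} For an \emph{elimination}, choose a
vertex $v$ of degree $d\geq3$ with $d$ distinct neighbors, arranged in a cyclic
order $x_1,\ldots,x_d$; delete $v$, and add a circle $x_1x_2\cdots x_dx_1$ of
new edges.

\section{Minor Closure, Extrusion, and Elimination}\label{minors}

A \emph{map} $\varphi:\D\to\G$ sends vertices to vertices and each directed edge
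to a walk, possibly trivial, between the images of its ends; reversing the edge
reverses the walk. Counting edges modulo 2 gives a linear map
$\varphi_*:Z(\D)\to Z(\G)$. Given a circle $C'$ of $\D$, take the image of a
walk around it, read it cyclically, and cancel factors $ee\inv$ as long as
possible. If nothing remains, $C'$ is \emph{null}. If a walk once around a
circle $C$ remains, $C'$ is a \emph{lift} of $C$.

\begin{lem}[Lifting]\label{L:lift}
Let $\varphi:\D\to\G$ be a map such that $\Ker\varphi_*$ is spanned by null
circles. If all the circles of some witness for $\G$ have lifts, then $\D$ is
bad.
\end{lem}

\begin{proof}
Give each edge of $\D$ the gain of its image. The null circles and the lifts of
members of $B$ are balanced. Together they span $Z(\D)$, since the former span
the kernel and the images of the latter span $Z(\G)$. A lift of $U$ is
unbalanced.
\end{proof}

\begin{lem}\label{L:ops}
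If $\G$ is bad, then so is $\D$ in each of these cases.
\begin{enumerate}
\item[(a)] $\G$ is a minor of $\D$.
\item[(b)] $\G$ results from $\D$ by an extrusion.
\item[(c)] $\D$ results from $\G$ by eliminating $v$, and in some witness for
$\G$ every circle through $v$ enters and leaves by consecutive neighbors. (The
condition is automatic if $v$ is trivalent.)
\end{enumerate}
\end{lem}

\begin{proof}
We apply Lemma \ref{L:lift}. Edges not mentioned are sent to themselves.

(a) We may proceed one step at a time. Deleting an isolated vertex or an isthmus
changes no circles, and contracting a loop is the same as deleting it. If
$\G=\D\setminus e$ and $e$ lies in a circle $D$, send $e$ to the path
$D\setminus e$. The kernel is $\{0,D\}$, the circle $D$ is null, and each circle
of $\G$ is its own lift. If $\G=\D/e$ and $e$ is not a loop, send $e$ to a
trivial walk. The kernel is zero, and each circle $C$ of $\G$ lifts to $C$ or to
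$C\cup e$.

(b) Let $e=vv'$ be the new edge, and send each moved edge $f$ to the path $ef$.
The image of a binary cycle $z$ is $z$ or $z\cup e$, so the kernel is zero. A
circle $C$ of $\G$ avoids $v'$, or consists of two moved edges, or passes
through $v'$ along $e$ and one moved edge. In each case $C\setminus e$ is a
circle of $\D$ and a lift of $C$.

(c) Send each edge $x_ix_{i+1}$ of the new circle $D$ to the path $x_ivx_{i+1}$.
Then $D$ is null. A binary cycle in the kernel has no edge outside $D$, so the
kernel is $\{0,D\}$. To lift a circle of the witness, replace its segment
$x_ivx_{i+1}$, if it has one, by the new edge $x_ix_{i+1}$.
\end{proof}

\section{Validity of the Circle Test}\label{circle}

We use the notation of Rybnikov and Zaslavsky for the following graphs.
\begin{itemize}
\item $K_1^\circ$ is a single loop, and $mK_2$ consists of $m$ parallel edges.
\item $C_3(m_1,m_2,m_3)$ is a triangle whose sides have multiplicities
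$m_1,m_2,m_3$, and $2C_4$ is a quadrilateral with every side doubled.
\item $K_4(m,m')$ comes from $K_4$ by giving two disjoint edges multiplicities
$m$ and $m'$, and $K_4''$ by doubling two edges with a common end.
\item $W_4$ has a quadrilateral \emph{rim} and a \emph{hub} joined to the rim
vertices by four \emph{spokes}.
\end{itemize}

\begin{thm}[Rybnikov and Zaslavsky (2006), Theorem 6.1]\label{T:good}
Suppose some group in $\cG$ has an element of order $3$. Then these properties
of a finite graph $\G$ are equivalent.
\begin{enumerate}
\item[(i)] $\G$ is good.
\item[(ii)] $\G$ has no minor isomorphic to $C_3(3,3,2)$, $2C_4$, $K_4''$, or
$W_4$.
\item[(iii)] Every block of $\G$ can be built by zero or more extrusions,
starting from $K_1^\circ$, $mK_2$ $(m\geq1)$, $C_3(m,2,2)$ $(m\geq2)$, or
$K_4(m,m')$ $(m,m'\geq1)$.
\end{enumerate}
\end{thm}

The hypothesis holds for every subgroup-closed class containing $\bbZ_3$, in
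particular for all groups and for all abelian groups. Each of the next three
subsections prepares one implication.

\subsection{The good graphs}

Let $P_1,P_2,P_3$ be internally disjoint paths from one vertex to another. The
circle $P_i\cup P_j$ is balanced exactly when $g(P_i)=g(P_j)$. We call these
three circles a \emph{theta triple}. Each is the sum of the other two, and
\emph{if two are balanced, so is the third}. This is the theta property of
Zaslavsky (1989).

\begin{lem}\label{L:k4}
For every class $\cG$ and all $m,m'\geq1$, the graph $K_4(m,m')$ is good.
\end{lem}

\begin{proof}
Call the $m+m'$ edges of the two distinguished parallel classes \emph{chords}.
The other four edges form a quadrilateral $R$. Each triangle has one chord, and
each circle other than $R$ and the triangles is a digon or quadrilateral with
two chords. We use two kinds of theta triple:
\begin{enumerate}
\item[(1)] $R$ and the two triangles through a given chord;
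\item[(2)] a circle $C$ with two chords, either triangle $T$ through one of
them, and the triangle $C+T$ through the other.
\end{enumerate}

Suppose the balanced circles span the cycle space. Let $S$ be the set of chords
that lie in no balanced triangle. By (2), a balanced circle with two chords has
both or neither in $S$. The remaining balanced circles miss $S$. Thus every
balanced circle, and hence every binary cycle, meets $S$ in an even number of
edges. But a triangle through a member of $S$ would meet $S$ just once. So
\emph{every chord lies in a balanced triangle}.

By (2), every balanced circle other than $R$ is now a sum of balanced triangles.
If $R$ were unbalanced, it would therefore be a sum of distinct balanced
triangles. Since the chords cancel in this sum, two of the triangles would share
a chord, and (1) would make $R$ balanced after all. Thus $R$ is balanced. It
follows by (1) that all triangles are balanced, and then by (2) that all circles
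are.
\end{proof}

\subsection{The four excluded minors}

The witness on $W_4$ in the next proof is that of Rybnikov and Zaslavsky (2006),
Theorem 6.16.

\begin{prop}\label{P:four}
If some group in $\cG$ has an element $a$ of order $3$, then $W_4$, $2C_4$,
$K_4''$, and $C_3(3,3,2)$ are bad.
\end{prop}

\begin{proof}
Direct the rim edges $r_1,\ldots,r_4$ of $W_4$ cyclically. Give them gain $a$
and give the spokes gain $1$. The rim $U$ has gain $a^4\neq1$, while the
Hamiltonian circle $H_i$ that omits $r_i$ has gain $a^3=1$. The only rim edge in
$\sum_{j\neq i}H_j$ is $r_i$, so these four sums are the fundamental circles of
the tree of spokes. Hence $B=\{H_1,\ldots,H_4\}$ spans $Z(W_4)$ and we have a
witness.

Now apply Lemma \ref{L:ops}(c). Each $H_i$ uses consecutive spokes, so we may
eliminate the hub, obtaining $2C_4$. Eliminating a rim vertex instead gives
$K_4''$. Eliminating the trivalent vertex of $K_4''$ gives $C_3(3,3,2)$.
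\end{proof}

\subsection{2-Separations and wheels}

Call an inseparable graph \emph{irreducible} if every vertex with exactly two
neighbors has at least two edges to each of them.

\begin{lem}\label{L:2sep}
If an irreducible graph $\G$ can be disconnected by deleting two vertices, it
has a $2C_4$ minor.
\end{lem}

\begin{proof}
Let $u,v$ be any two vertices and $A$ the vertex set of a component of
$\G\setminus\{u,v\}$. We show by induction on $|A|$ that the subgraph formed by
the edges meeting $A$ can be reduced, by deletion and contraction, to a doubled
path of length two with ends $u$ and $v$. Applied to two components, this gives
$2C_4$.

As $\G$ is 2-connected, both $u$ and $v$ have edges to $A$. If each has at least
two, contract $A$ to a vertex and delete surplus edges. Otherwise, say $uu'$ is
the only edge from $u$ to $A$. Irreducibility gives $A\neq\{u'\}$. Any component
of $A\setminus u'$ is a component of $\G\setminus\{u',v\}$, so by induction it
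yields a doubled path with ends $u'$ and $v$. Now contract $uu'$.
\end{proof}

\begin{lem}\label{L:wheel}
A $3$-connected graph $\G$ with at least five vertices has a $W_4$ minor.
\end{lem}

\begin{proof}
We may assume $\G$ is simple. Deleting the ends of an edge leaves a connected
graph on at least three vertices, so there are two disjoint edges and a vertex
$z$ on neither. The 2-connected graph $\G\setminus z$ has a circle $C$ through
both edges, and $C$ has at least four vertices. Let $A$ be the component of
$\G\setminus V(C)$ containing $z$. By 3-connectedness, $A$ has at least three
neighbors on $C$. If it has four or more, contract $A$ to a hub and $C$ to a
rim.

Otherwise $C$ has a vertex that is not a neighbor of $A$. We can therefore name
the three neighbors $x,y,w$ so that $C\setminus\{x,y\}$ consists of two nonempty
paths $P$ and $Q$, with $w$ in $P$. Take a shortest path $L$ from $P$ to $Q$ in
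the connected graph $\G\setminus\{x,y\}$. Its interior avoids $C$, and hence
also avoids $A$, because $A$ has no neighbor in $Q$. Contract each of $A$, $P$,
$Q$ to a vertex and $L$ to an edge. Then $x,A,y,Q$ form a rim, and $P$ is
adjacent to all four.
\end{proof}

\subsection{The End}

\begin{proof}[Proof of Theorem \ref{T:good}]
(i)$\implies$(ii). Combine Proposition \ref{P:four} with Lemma \ref{L:ops}(a).

(ii)$\implies$(iii). We may assume $\G$ is inseparable, and we use induction on
its order $n$. If $n\leq2$, then $\G$ is $K_1^\circ$ or $mK_2$. If some vertex
has exactly two neighbors and only one edge $e$ to one of them, then $\G$ is an
extrusion of $\G/e$. That graph satisfies (ii), and it is inseparable because
each circle $C$ of $\G$ gives it a circle $C\setminus e$, as in Lemma
\ref{L:ops}(b). So induction applies.

We are left with irreducible $\G$. If $n=3$, then $\G=C_3(m_1,m_2,m_3)$ with all
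$m_i\geq2$, and by (ii) at most one $m_i$ exceeds $2$. If $n\geq4$, then $\G$ is
3-connected by Lemma \ref{L:2sep}, so $n=4$ by Lemma \ref{L:wheel} and all pairs
of vertices are adjacent. Since there is no $K_4''$, no two multiple edges have
a common end. Thus $\G=K_4(m,m')$.

(iii)$\implies$(i). Contracting the edge opposite the $m$-fold edge of
$K_4(m,1)$ gives $C_3(m,2,2)$, which has $mK_2$ and $K_1^\circ$ as minors. So
all the starting graphs are good, by Lemmas \ref{L:k4} and \ref{L:ops}(a). By
Lemma \ref{L:ops}(b) the blocks of $\G$ are good, and therefore so is $\G$.
\end{proof}

\section{Groups with No Element of Order Three}\label{three}

Elimination also shortens the converse of Proposition \ref{P:four}, which is the
second half of Rybnikov and Zaslavsky (2006), Theorem 6.9.

\begin{prop}
If one of $W_4$, $2C_4$, $K_4''$, $C_3(3,3,2)$ has a witness with gains in $G$,
then $G$ has an element of order $3$.
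\end{prop}

\begin{proof}
By eliminating trivalent vertices (Lemma \ref{L:ops}(c) with $\cG=\{G\}$) we may
assume the graph $\G$ is $C_3(3,3,2)$ or $2C_4$. Direct all its edges the same
way around. No digon $\{e,f\}$ is balanced. Otherwise, discarding that digon
from $B$ and substituting $e$ for $f$ in the other circles would give a witness
for $\G\setminus f$. But $\G\setminus f$ has seven edges and each forbidden
minor has eight, so $\G\setminus f$ is good for all groups by Theorem
\ref{T:good}.

In $C_3(3,3,2)$ let the sets of gains on the three sides be $X$, $Y$, $\{c,d\}$,
in cyclic order, with $|X|=|Y|=3$ and $c\neq d$. The cycle space has dimension
six, so there are at least six balanced triangles. Each of the equations $xyc=1$
and $xyd=1$ therefore has the maximum of three solutions in $X\times Y$, and
$Yc=X\inv=Yd$. Hence $Y$ is a union of left cosets of the nontrivial subgroup
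$\langle cd\inv\rangle$, which must have order~3.

In $2C_4$ let the parallel pairs be $\{e_i,f_i\}$, in cyclic order, and encode
each quadrilateral by the set $J\subseteq\{1,2,3,4\}$ of places where it uses
$f_i$. At least five sets are balanced, since the cycle space has dimension
five. By the theta property, no two of them differ in just one element. Both
parities of $|J|$ occur among them: even sets meet $\{f_1,\ldots,f_4\}$ evenly
and so cannot span, and exchanging the names $e_1,f_1$ gives the same for odd
sets. After renaming, we may thus assume that $\varnothing$ and at least three
odd sets are balanced. These odd sets have size three. Each nonempty even set
differs in one element from at least two of the four 3-sets, so it is
unbalanced. Consequently all four 3-sets are balanced.

Let $a_i=g(e_1\cdots e_{i-1}f_ie_i\inv\cdots e_1\inv)$. Since
$g(e_1e_2e_3e_4)=1$, the quadrilateral $J$ has gain $\prod_{i\in J}a_i$, taken
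in increasing order. So
\[
a_2a_3a_4=a_1a_3a_4=a_1a_2a_4=a_1a_2a_3=1 .
\]
Hence the $a_i$ are equal and $a_1^3=1$. Finally $a_1\neq1$, as $\{e_1,f_1\}$ is
unbalanced.
\end{proof}

\section*{References}

\begin{list}{}{\leftmargin=2em \itemindent=-2em}

\item D.~Funk, I.~Pivotto, and D.~Slilaty (2022), Matrix representations of
frame and lifted-graphic matroids correspond to gain functions.
\emph{J. Combin. Theory Ser. B} \textbf{155}. arXiv:1609.05574.

\item D.~Hartvigsen and E.~Zemel (1989), Is every cycle basis fundamental?
\emph{J. Graph Theory} \textbf{13}, 117--137.

\item K.~Rybnikov and T.~Zaslavsky (2006), Cycle and circle tests of balance in
gain graphs: Forbidden minors and their groups. \emph{J. Graph Theory}
\textbf{51}, 1--21. arXiv:math/0209316, whose numbering we follow.

\item W.~T.~Tutte (1961), A theory of 3-connected graphs. \emph{Indag. Math.}
\textbf{23}, 441--455.

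\item H.~Whitney (1932), Non-separable and planar graphs. \emph{Trans. Amer.
Math. Soc.} \textbf{34}, 339--362.

\item T.~Zaslavsky (1989), Biased graphs. I. Bias, balance, and gains.
\emph{J. Combin. Theory Ser. B} \textbf{47}, 32--52.

\end{list}

\end{document}
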